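\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\lk}{\lessapprox}
\DeclareMathOperator{\dv}{div}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\begin{document}
\title[Dimension-free multilinear estimates]{Dimension-free weighted estimates for multilinear maximal and singular operators}
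\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove weighted estimates for multilinear operators on $\R^n$ with constants independent of $n$.
They hold for the centered multilinear maximal function, the vector of multilinear Riesz transforms, and every homogeneous multilinear singular integral with a bounded, possibly rough, angular part.
We cover the full open range of exponents and all multilinear Muckenhoupt weights, with polynomial dependence on the usual characteristic over balls.
For singular integrals the estimates appear to be new even without weights.
In contrast, the linear weak type bound for the multilinear maximal function has no dimension-free version.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Relation to previous work}
The constant in a weighted inequality on $\R^n$ depends on the weights and on the dimension.
For linear operators the first dependence was determined by Buckley \cite{Buc93} and Hyt\"onen \cite{Hyt12}.
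The weights suited to multilinear Calder\'on--Zygmund operators \cite{GT02} were identified in \cite{LOPTT09}, and sharp powers of their characteristic were found in \cite{LMS14}.
Zorin-Kranich \cite{Zor19} refined these bounds to mixed $A_p$--$A_\infty$ estimates for general tuples of weights.
His estimates concern maximal and sparse operators for arbitrary discrete martingales, so no dimension occurs in them.
It reappears on returning to $\R^n$, since the usual covering and sparse domination arguments lose factors exponential in $n$.
We remove this dependence.

For linear operators without weights this is Stein's program.
The centered maximal function and the vector of Riesz transforms satisfy dimension-free $L^p$ bounds \cite{Ste83,SS83}; see \cite{OSS26,SS26} for recent progress at $p=1$.
Weighted versions are available for certain radial weights \cite{DV96,CS13}, and in terms of characteristics defined by the heat or Poisson semigroup \cite{PV02,DPW17,SZ19}.

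For multilinear singular integrals, the method of rotations turns odd kernels into simplex Hilbert transforms.
Thus the bound for the triangular Hilbert transform announced in \cite{Ope26} gives a dimension-free $L^3\times L^3\to L^{3/2}$ bound for odd bilinear kernels.
We know of no dimension-free result for general kernels, for target exponents $p\leq1$, or for multilinear weights.
In a fixed dimension, rough multilinear singular integrals were estimated in \cite{GHH18,GHHP24}, and with weights in \cite{Bar17,CDY26}.
We do not use these results.

\subsection{Maximal functions and weights}
Throughout the article
\[
m\geq2,\quad 1<p_1,\dots,p_m<\infty,\quad \frac1p=\sum_{i=1}^m\frac1{p_i},\quad q_0=\frac1p,\quad q_i=\frac1{p_i'}\quad(1\leq i\leq m).
\]
The letter $B$ stands for a Euclidean ball in $\R^n$, and $(h)_B$ is the average of $h$ over $B$.

\begin{definition}
The \emph{centered multilinear maximal function} is
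\[
\cM(\vec h)(x):=\sup_{R>0}\prod_{i=1}^m(\abs{h_i})_{B(x,R)}.
\]
A \emph{weight} is a positive locally integrable function. We write
\[
[w]_{A_r}:=\sup_B\,(w)_B(w^{1-r'})_B^{r-1},\qquad
[\vec w]^{\vec q}:=\sup_B\prod_{i=0}^m(w_i)_B^{q_i}.
\]
The weights $w_0,\dots,w_m$ are \emph{dependent} if $\prod_{i=0}^m w_i^{q_i}=1$.
\end{definition}

The notation follows \cite{Zor19}.
Dependent tuples with finite characteristic correspond exactly to the class $A_{\vec p}$ of \cite{LOPTT09}.
The following observation from that article is proved again in Section~\ref{sec:dep}.

\begin{lemma}\label{lem:dep}
Dependent weights satisfy $[w_i]_{A_{m/q_i}}\leq([\vec w]^{\vec q})^{1/q_i}$ for $0\leq i\leq m$.
\end{lemma}

\begin{theorem}\label{thm:max}
Let $1<r<\infty$ and $K\geq3$, and suppose that $[w_i]_{A_r}\leq K$ for $0\leq i\leq m$. Then
\[
\norm{\cM(f_1w_1,\dots,f_mw_m)}_{L^p(w_0)}\leq K^C[\vec w]^{\vec q}\prod_{i=1}^m\norm{f_i}_{L^{p_i}(w_i)},
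\]
where $C$ depends only on $m$, $p_1,\dots,p_m$, and $r$.
\end{theorem}

Since $r$ is unrelated to the $p_i$, the hypothesis is of $A_\infty$ type.
The theorem does not reduce to linear estimates by H\"older's inequality, because $w_i^{1-p_i}$ need not even be locally integrable.

In a fixed dimension the weak type norm of $\cM$ is at most a multiple of $[\vec w]^{\vec q}$ \cite{LOPTT09}, and the same is true for all discrete martingales \cite[Theorem 1.7]{Zor19}.
Uniformly in $n$ this is false.
In particular, the martingale estimates cannot be transferred to $\R^n$ without loss.

\begin{proposition}\label{prop:weak}
Let $m=2$. For every $1\leq\kappa<\infty$ there are $1<p_1,p_2<\infty$ for which
\[
\norm{\cM(f_1w_1,f_2w_2)}_{L^{p,\infty}(w_0)}\leq C([\vec w]^{\vec q})^\kappa\norm{f_1}_{L^{p_1}(w_1)}\norm{f_2}_{L^{p_2}(w_2)}
\]
does not hold for all dependent weights with $C$ independent of $n$.
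\end{proposition}

\subsection{Singular integrals}
\begin{definition}
Let $\Omega\in L^\infty(S^{mn-1})$ have mean zero, and let $\dif\theta$ be the uniform probability measure on $S^{mn-1}$. For Schwartz functions $h_i$ put
\[
T_\Omega(\vec h)(x):=\int_0^\infty\int_{S^{mn-1}}\Omega(\theta)\prod_{i=1}^m h_i(x+R\theta_i)\,\dif\theta\,\frac{\dif R}R.
\]
The \emph{multilinear Riesz vector} $\cR$ is the $m$-linear Fourier multiplier, with $mn$ components, whose symbol is $\mathrm i\xi/\abs\xi$, $\xi=(\xi_1,\dots,\xi_m)\in\R^{mn}$.
\end{definition}

Our main result is the following.
The operators are extended beyond Schwartz functions by means of its unweighted case.

\begin{theorem}\label{thm:sing}
Let $T=\cR$, or $T=T_\Omega$ with $\norm\Omega_\infty\leq1$.
Under the hypotheses of Theorem~\ref{thm:max},
\[
\norm[\big]{\abs{T(f_1w_1,\dots,f_mw_m)}}_{L^p(w_0)}\leq K^C[\vec w]^{\vec q}\prod_{i=1}^m\norm{f_i}_{L^{p_i}(w_i)}
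\]
whenever the $f_iw_i$ are bounded and compactly supported.
Here $C$ depends only on $m$, $p_1,\dots,p_m$, and $r$.
\end{theorem}

Lemma~\ref{lem:dep} gives the following restatement for dependent weights.

\begin{corollary}
Let $T$ be $\cM$, $\cR$, or $T_\Omega$ with $\norm\Omega_\infty\leq1$.
For positive functions $\nu_1,\dots,\nu_m$ with product $\nu$,
\[
\norm[\big]{\abs{T(\vec h)}\nu}_p\leq C\Big(\sup_B\,(\nu^p)_B^{1/p}\prod_{i=1}^m(\nu_i^{-p_i'})_B^{1/p_i'}\Big)^C\prod_{i=1}^m\norm{h_i\nu_i}_{p_i},
\]
where $C$ depends only on $m$ and $p_1,\dots,p_m$.
\end{corollary}

We have not determined the best power of the characteristic, and we do not treat $p_i\in\{1,\infty\}$.

As in the linear theory, we write heat averages as conditional expectations \cite{Rot62,Ste70}.
This meets two obstacles.
A product of $m$ averages involves $m$ independent Brownian paths, and for $p\leq1$ duality is unavailable.
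Reverse hypercontractivity removes both.
It bounds the product by a harmonic mean along a single path, and such a mean is insensitive to discarding an exceptional set.
The resulting Lemma~\ref{lem:key} replaces the Calder\'on--Zygmund decomposition.

\section{Deduction of Gaussian estimates}
\subsection{Preliminaries}
Constants may depend on $m$, $p_i$, $r$, and auxiliary parameters fixed in terms of these, but never on $n$.
We write $a\lk b$ for $a\leq K^Cb$, and $\ell=\log K>1$.
All vectors and matrices carry the Euclidean norm.
We take the inputs and $\Omega$ to be real, which costs a constant factor.
In mixed norms, $L^\rho$ means $L^\rho((0,\infty),\dif t/t)$.

Let $\gamma_t$ be the centered Gaussian density with covariance $tI$ and $H_tg=\gamma_t*g$, so that $\partial_tH_t=\frac12\Delta H_t$.
Let $Y$ be a standard Gaussian vector. For $b>1$ we have
\begin{gather}
\sqrt t\,\abs{\nabla H_tg}\lesssim(H_t\abs g^b)^{1/b},\label{eq:grad}\\
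\E\abs{g(x+\sqrt tY)-H_tg(x)}\lesssim\sqrt t\,H_t\abs{\nabla g}(x),\label{eq:poincare}\\
H_\tau\big((H_{t-\tau}g^b)^{-1}\big)\leq(H_tg)^{-b}\quad\text{if }g\geq0,\ 0<\tau\leq t/(2b').\label{eq:borell}
\end{gather}
The first inequality holds for vector-valued $g$, since $\sqrt t\langle\nabla H_tg(x),Z\rangle=\E\langle g(x+\sqrt tY),ZY\rangle$ and $\norm{ZY}_{b'}\lesssim\abs Z$ for every matrix $Z$.
The second is the Gaussian $L^1$ Poincar\'e inequality \cite{Pis86}.
The third is Borell's reverse hypercontractive inequality \cite{Bor82} with exponents $1/b$ and $-1$ and correlation $\sqrt{\tau/t}$.

Let $(X_t)_{t\geq0}$ be Brownian motion with $X_0$ distributed according to Lebesgue measure.
Let $\cF_t$ and $\cG_t$ be generated by the path after and before time $t$, respectively.
Conditionally on $\cF_T$, the process $(X_{T-u})_{0\leq u\leq T}$ is a Brownian motion started at $X_T$.
Thus, for $\tau\leq t$,
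\[
\E[g(X_\tau)\mid\cF_t]=H_{t-\tau}g(X_t),\qquad \E[g(X_t)\mid\cG_\tau]=H_{t-\tau}g(X_\tau).
\]
Martingales and stopping times for $(\cF_t)$ run backwards from a finite time $T$, which tends to infinity at the end of each argument.

For a weight $w$ put $W_t=H_tw(X_t)$, and let $\E^w$ refer to the path measure multiplied by $w(X_0)$.
We write $\norm g_{s,\rho}$ and $\norm g_{s,\rho,w}$ for the $L^s(L^\rho)$ norms of a process $g=(g_t)$ under the two measures.
The \emph{Doob--Stein inequality} \cite{Ste70} says that, for a monotone family of $\sigma$-finite $\sigma$-algebras $\mathcal A_t$, the map $g\mapsto(\E[g_t\mid\mathcal A_t])_t$ is bounded on $L^s(L^\rho)$ for $1<s<\infty$ and $1\leq\rho\leq\infty$.
Its norm is bounded in terms of $s$.

\subsection{From balls to Gaussians}
Call $w$ \emph{$r$-regular} if
\[
H_tw\,(H_tw^{1-r'})^{r-1}\lk1\quad\text{on }\R^n\text{ for all }t>0,
\]
and \emph{regular} if this holds for some fixed $r$.
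An $r$-regular weight is $s$-regular for $s\geq r$, and $w^{1-r'}$ is $r'$-regular.
By Jensen's inequality, regular weights satisfy
\begin{equation}\label{eq:geom}
H_tw\lk\exp(H_t\log w).
\end{equation}

\begin{lemma}\label{lem:balls}
If $[w]_{A_r}\leq K$, then $w$ is $r$-regular.
\end{lemma}
\begin{proof}
Put $v=w^{1-r'}$ and $[w]_\mu=\sup(\mu*w)(\mu*v)^{r-1}$.
By dilation invariance we may take $t=1/n$.
It suffices to find a probability measure $\mu$ with $[w]_\mu\lk1$, $H_tw\lk\mu*w$, and $H_tv\lk\mu*v$.
Since $[v]_{A_{r'}}\lk1$, the last two estimates have the same proof.
Let $C_0$ be a large constant.

Suppose that $n\leq C_0\ell$, and let $B_j=B(0,\sqrt{j+1})$. Then
\[
\gamma_t\leq\frac{e^{n/2}}{\abs{B_0}}\sum_{j\geq0}e^{-nj/2}1_{B_j},\qquad w(x+B_j)\leq K(j+1)^{nr/2}w(x+B_0).
\]
Hence $H_tw(x)\leq C^nK(w)_{x+B_0}$, and the uniform measure on $B_0$ works.

Suppose now that $n>C_0\ell$, and put $\eta=\sqrt{\ell/n}$.
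Let $\beta$ be the uniform probability measure on $B(0,2^{-1/2})$.
The functional $g\mapsto(\int g^{1-r'}\dif\beta)^{1-r}$ is concave, so
\[
K(\beta*\beta*v)^{1-r}\geq\big(\beta*(\beta*w)^{1-r'}\big)^{1-r}\geq\beta*\big((\beta*v)^{1-r}\big)\geq K^{-1}\beta*\beta*w.
\]
Thus $[w]_{\beta*\beta}\leq K^2$.

For an interval $I$ let $\alpha_I$ be the rotation invariant probability measure under which $\log\abs y$ is uniform on $I$.
The lengths $a,a'$ of two independent samples of $\beta$ lie in $2^{-1/2}[1-1/n,1]$ with probability $\gtrsim1$.
The logarithm of the length of their sum is $\frac12\log(a^2+a'^2+2aa'z)$, where $z$ is independent of $a,a'$ and has density comparable to $\sqrt n(1-z^2)^{(n-3)/2}$.
On $\abs z\leq4\eta$ this density is at least $K^{-C}/\eta$.
On the same interval the logarithm has derivative comparable to $1$, and its range contains $[-\eta,\eta]$.
Therefore $\alpha_{[-\eta,\eta]}\lk\beta*\beta$.
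By dilation invariance, $[w]_{\alpha_I}\lk1$ whenever $\abs I=2\eta$.

Let $\alpha_j=\alpha_{[j\eta,(j+1)\eta]}$ and $\alpha=(\alpha_j+\alpha_{j\pm1})/2$. Then
\[
\alpha_j*w\leq2\alpha*w\lk(\alpha*v)^{1-r}\lesssim(\alpha_{j\pm1}*v)^{1-r}\leq\alpha_{j\pm1}*w.
\]
Hence $\alpha_j*w\leq K^{C_1\abs j}\alpha_0*w$, with $C_1$ independent of $C_0$.
Under $\gamma_t$, the density of $u=\log\abs y$ is comparable to
\[
\sqrt n\exp\big(n(u-(e^{2u}-1)/2)\big)\leq\sqrt n\,e^{-cn\min(u^2,\abs u)}.
\]
Writing $j_*=\max(\abs j-1,0)$, we obtain
\[
H_tw\lesssim\sqrt\ell\sum_{j\in\Z}K^{C_1\abs j-c\min(j_*^2,\sqrt{C_0}j_*)}\,\alpha_0*w\lk\alpha_0*w
\]
if $C_0$ is large. So $\mu=\alpha_0$ works.
\end{proof}

\begin{lemma}\label{lem:lip}
If $w$ is regular, then $t\abs{\nabla\log H_tw}^2\lesssim\ell$.
\end{lemma}
\begin{proof}
Let $t=1$ and let $w$ be $r$-regular. H\"older's inequality gives
\[
H_1w(x)^{1/r}H_1(w^{1-r'})(x+z)^{1/r'}\geq\int\gamma_1(y)^{1/r}\gamma_1(y-z)^{1/r'}\dif y=e^{-\abs z^2/(2rr')}.
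\]
Hence $H_1w(x+z)\lk e^{\abs z^2/2}H_1w(x)$.
Jensen's inequality for the measure $w(x+y)\gamma_1(y)\dif y$ gives
\[
H_1w(x+z)\geq H_1w(x)\exp\big(z\cdot\nabla\log H_1w(x)-\abs z^2/2\big).
\]
Take $z=\frac12\nabla\log H_1w(x)$.
\end{proof}

\subsection{Stopping times}
In this subsection $w$ is regular.

\begin{lemma}\label{lem:path}
Fix $c>1$ and $\kappa\in\R$. For every $T$ and every value of $X_T$,
\begin{gather}
\E\Big[\int_0^T\abs{\nabla\log H_tw}^2(X_t)\,\dif t\Bigm|\cF_T\Big]\lesssim\ell,\label{eq:carleson}\\
\E\Big[\sup_{ct\leq T}(W_{ct}/W_t)^\kappa\Bigm|\cF_T\Big]\lk1.\label{eq:ratio}
\end{gather}
Moreover, $w^{1+\varepsilon}$ is regular, uniformly for $0\leq\varepsilon\leq K^{-C}$.
\end{lemma}
By the strong Markov property, $T$ may be replaced by a stopping time.
\begin{proof}
Condition on $\cF_T$.
It\^o's formula gives $\log W_{T-u}=\log W_T+M_u-\frac12\langle M\rangle_u$, where $M$ is a continuous martingale on $[0,T)$ and
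\[
\langle M\rangle_u=\int_{T-u}^T\abs{\nabla\log H_tw}^2(X_t)\,\dif t.
\]
Since $\E\log W_t\geq H_T\log w(X_T)$, \eqref{eq:carleson} follows from \eqref{eq:geom}.

By Lemma~\ref{lem:lip}, the increment of $\langle M\rangle$ over $[T-ct,T-t]$ is at most some $\Lambda$ with $1\leq\Lambda\lesssim\ell$.
For $j\geq0$ let $E_j$ be the event that $\langle M\rangle$ reaches $j\Lambda$, and let $O_j$ be the oscillation of $M$ while $j\Lambda\leq\langle M\rangle\leq(j+2)\Lambda$.
The supremum in \eqref{eq:ratio} is at most $\sum_j1_{E_j}e^{\abs\kappa(O_j+\Lambda)}$.
Given $E_j$, the exponential martingale inequality bounds the probability that $O_j>2\lambda$ by $2e^{-\lambda^2/(4\Lambda)}$.
So the expectation of the sum is at most $e^{C\Lambda}(1+\E\langle M\rangle_T/\Lambda)\lk1$.

The last assertion is a martingale reverse H\"older inequality, cf.\ \cite{DM79}.
With probability at least $1/2$ the martingale $W$ never reaches $2W_T$.
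By H\"older's inequality and $r$-regularity, this event has conditional probability at least $\vartheta=K^{-C}$ for the weighted measure.
By continuity and the strong Markov property, $W$ reaches $2^jW_T$ with weighted conditional probability at most $(1-\vartheta)^j$.
Since $w(X_0)=\lim_{t\to0}W_t$, for $\varepsilon\leq\vartheta/2$ we get
\[
H_T(w^{1+\varepsilon})\leq(H_Tw)^{1+\varepsilon}\sum_{j\geq0}2^{(j+1)\varepsilon}(1-\vartheta)^j\lk(H_Tw)^{1+\varepsilon}.
\]
By Jensen's inequality, $w^{1+\varepsilon}$ is $(2r-1)$-regular.
\end{proof}

The next lemma adapts the device of replacing cubes by major subsets \cite{FJ90}.

\begin{lemma}\label{lem:change}
Let $0<s<\infty$, $0<\rho\leq\infty$, and let $g_t\geq0$ be $\cF_t$-measurable. Then
\[
\norm g_{s,\rho,w}\lk\norm{W^{1/s}g}_{s,\rho}\lk\norm g_{s,\rho,w}.
\]
\end{lemma}
\begin{proof}
Let $E_t=\{K^{-C}W_t\leq w(X_0)\leq4W_t\}$.
For large $C$, Chebyshev's inequality for $w$ and $w^{1-r'}$ gives $\E[1_{E_t}\mid\cF_t]\geq1/2$.
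Consequently $1\lk\E^w[1_{E_t}\mid\cF_t]$.
Apply the Doob--Stein inequality to $g_t^\varepsilon1_{E_t}$ with $\varepsilon=\frac12\min(s,\rho)$. This gives
\[
\norm g_{s,\rho,w}\lk\norm{g_t1_{E_t}}_{s,\rho,w}\lesssim\norm{W^{1/s}g}_{s,\rho}.
\]
In the same way, $\norm{W^{1/s}g}_{s,\rho}\lesssim\norm{W_t^{1/s}g_t1_{E_t}}_{s,\rho}\lk\norm g_{s,\rho,w}$.
\end{proof}

\begin{lemma}\label{lem:input}
Let $1<s<\infty$ and $1\leq\rho\leq\infty$. Then, uniformly in $0<\vartheta\leq1$,
\begin{gather}
\norm{W_t^{-1/s'}H_t(f_tw)(X_t)}_{s,\rho}\lk\norm{f_t}_{L^s(w;L^\rho)},\label{eq:in0}\\
\norm[\big]{W_t^{-1/s'}H_{t-\vartheta t}\big(\sqrt{\vartheta t}\,\abs{\nabla H_{\vartheta t}(fw)}\big)(X_t)}_{s,2}\lk\norm f_{L^s(w)}.\label{eq:in1}
\end{gather}
\end{lemma}
\begin{proof}
The process in \eqref{eq:in0} equals $W_t^{1/s}\E^w[f_t(X_0)\mid\cF_t]$, so Lemma~\ref{lem:change} and the Doob--Stein inequality apply.
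Similarly, the identity
\[
W_t^{-1/s'}H_{t-\vartheta t}g(X_t)=W_t^{1/s}\,\E^w[g(X_{\vartheta t})/W_{\vartheta t}\mid\cF_t]
\]
reduces \eqref{eq:in1} to the case $\vartheta=1$.

Let $\phi_t=H_t(fw)/H_tw$, so that $\nabla H_t(fw)=H_tw\,(\nabla\phi_t+\phi_t\nabla\log H_tw)$.
For the weighted measure, $\phi_t(X_t)$ is the martingale generated by $f(X_0)$.
Its quadratic variation is $\int\abs{\nabla\phi_t}^2(X_t)\dif t$.
The Burkholder--Davis--Gundy inequality, which also holds for Hilbert-valued $f$, and Lemma~\ref{lem:change} bound the contribution of $\nabla\phi_t$.

Put $a_t=W_t^{1/s}\abs{\phi_t(X_t)}$, $a^*=\sup_ta_t$, and $\dif\mu=\abs{\nabla\log H_tw}^2(X_t)\dif t$.
By \eqref{eq:in0}, it remains to prove the paraproduct estimate $\norm{(\int a^2\dif\mu)^{1/2}}_s\lk\norm{a^*}_s$, cf.\ \cite{BB88}.
For a continuous $(\cF_t)$-adapted process $z_t\geq0$, we apply \eqref{eq:carleson} at the time $\sup\{t\leq T:z_t>\lambda\}$ and integrate in $\lambda$. This gives
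\[
\E\int z\,\dif\mu\lesssim\ell\,\E\sup_tz_t.
\]
If $s\leq2$, use this with $z=a^s$, together with $\int a^2\dif\mu\leq(a^*)^{2-s}\int a^s\dif\mu$ and H\"older's inequality.
If $s>2$, pair $\int a^2\dif\mu$ with $0\leq Z\in L^{(s/2)'}$, take $z_t=a_t^2\,\E[Z\mid\cF_t]$, and use Doob's inequality.
\end{proof}

\begin{corollary}\label{cor:lin}
If $u$ is $s$-regular and $1\leq\rho\leq\infty$, then
\[
\norm{H_tg_t}_{L^s(u;L^\rho)}\lk\norm{g_t}_{L^s(u;L^\rho)},\qquad
\norm{\sqrt t\,\nabla H_tg}_{L^s(u;L^2)}\lk\norm g_{L^s(u)}.
\]
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:input} to $w=u^{1-s'}$ and $f=g/w$.
Since $(H_tu)^{1/s}\lk(H_tw)^{-1/s'}$, Lemma~\ref{lem:change} gives the required bounds for $\norm{H_tg_t(X_t)}_{s,\rho,u}$ and $\norm{\sqrt t\nabla H_tg(X_t)}_{s,2,u}$.
Conditioning on $X_0$ does not increase these norms and replaces $H_t$ by $H_{2t}$.
Finally, $\dif t/t$ is dilation invariant.
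\end{proof}

The next lemma allows additional smoothing even though $w^{-\kappa s}$ need not be regular.

\begin{lemma}\label{lem:enlarge}
Fix $c>1$, $\kappa\geq0$, $1<s<\infty$, and $1<\rho\leq\infty$. For functions $G_t\geq0$,
\[
\norm{W_t^{-\kappa}H_{2(c-1)t}G_t(X_t)}_{s,\rho}\lk\norm{W_t^{-\kappa}G_t(X_t)}_{s,\rho}.
\]
\end{lemma}
\begin{proof}
Put $g_t=W_t^{-\kappa}G_t(X_t)$ and $J_t=(W_{ct}/W_t)^\kappa$.
For a process $z\geq0$ let $\tilde z_t=\E[z_t^b\mid\cF_{ct}]^{1/b}$, with $b>1$ close to $1$.
By H\"older's inequality and \eqref{eq:ratio},
\[
W_t^{-\kappa}H_{2(c-1)t}G_t(X_t)=\E\big[J_t\,\E[g_t/J_t\mid\cF_{ct}]\bigm|\cG_t\big]\lk\E[J_t\tilde g_t\mid\cG_t].
\]
By the Doob--Stein inequality it suffices to estimate $\norm{J\tilde g}_{s,\rho}$.
If $\rho<\infty$, we use duality. For $z\geq0$, \eqref{eq:ratio} and the Doob--Stein inequality give
\[
\int\E[J_t\tilde g_tz_t]\frac{\dif t}t\lk\int\E[\tilde g_t\tilde z_t]\frac{\dif t}t\lesssim\norm g_{s,\rho}\norm z_{s',\rho'}.
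\]
If $\rho=\infty$, let $Z=\operatorname{ess\,sup}_tg_t$, $y_t=\E[Z^b\mid\cF_t]^{1/b}$, and $T_\lambda=\sup\{t\leq T:y_t>\lambda\}$, with $\sup\emptyset=0$.
Then $\tilde g_t\leq y_{ct}$ and
\[
\sup_{ct\leq T}(J_ty_{ct})^s\leq\int_0^\infty s\lambda^{s-1}1_{T_\lambda>0}\sup_{ct\leq T_\lambda}J_t^s\,\dif\lambda.
\]
By \eqref{eq:ratio} at time $T_\lambda$, the expectation is $\lk\E\sup_ty_t^s\lesssim\E Z^s$.
\end{proof}

\subsection{Key lemma}
Until the end of this section we assume that
\begin{equation}\label{eq:normal}
w_0,\dots,w_m\text{ are regular},\qquad\prod_{i=0}^mw_i^{q_i}\leq1,\qquad\norm{f_i}_{L^{p_i}(w_i)}=1,
\end{equation}
and that the $h_i=f_iw_i$ are bounded and compactly supported. By \eqref{eq:geom},
\begin{equation}\label{eq:joint}
\prod_{i=0}^m(H_tw_i)^{q_i}\lk1.
\end{equation}
Fix $b>1$ with $b^2<\min(2,p_1,\dots,p_m)$, and put $N=4b'+1$, $\tau=t/N$, and $\sigma_l=2^{-l}\tau$.
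Given an integer $j\geq0$, on which no implicit constant will depend, define
\begin{gather*}
g_{i,t}^0=H_\tau\abs{h_i},\qquad g_{i,t}^1=\sum_{l=0}^jH_{\tau-\sigma_l}\big(\sqrt{\sigma_l}\,\abs{\nabla H_{\sigma_l}h_i}\big),\\
a_{i,t}^e=\big(H_{t-\tau}(g_{i,t}^e)^b\big)^{1/b},\qquad
A_t^k=\sum_{\abs I=k}\prod_{i\in I}a_{i,t}^1\prod_{i\notin I}a_{i,t}^0,
\end{gather*}
where $e\in\{0,1\}$, $k\in\{0,1,2\}$, and $I\subseteq\{1,\dots,m\}$. Then
\begin{equation}\label{eq:pointwise}
\begin{aligned}
H_t\abs{h_i}+\sqrt t\,\abs{\nabla H_th_i}&\lesssim a_{i,t}^0,\\
\sqrt t\,\abs{\nabla H_th_i}+t\abs{\nabla^2H_th_i}+\sqrt{\sigma_j}\,H_{t-\sigma_j}\abs{\nabla H_{\sigma_j}h_i}&\lesssim a_{i,t}^1,\\
\E\abs[\big]{H_{\sigma_j}h_i(x+\sqrt{t-\sigma_j}\,Y)-H_th_i(x)}&\lesssim a_{i,t}^1(x).
\end{aligned}
\end{equation}
The first two lines follow from \eqref{eq:grad} and Jensen's inequality.
For the third, split the martingale $H_\sigma h_i(X_\sigma)$ at the times $t,\sigma_0,\dots,\sigma_j$ and apply \eqref{eq:poincare} to each increment.

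\begin{lemma}\label{lem:key}
There is a function $\cN\geq0$ with $\norm\cN_{L^p(w_0)}\lk(j+1)^2$ and the following property.
For $\lambda>0$ let $E=\{\cN>\lambda\}$ and $\Sigma=\{(x,t):H_\tau1_E(x)\leq1/2\}$.
If $w_0$ is $s$-regular, then
\[
\norm{1_\Sigma A^k}_{L^s(w_0;L^{2/k})}\lk\norm{\min(\cN,\lambda)}_{L^s(w_0)},\qquad k=0,1,2.
\]
\end{lemma}
\begin{proof}
Fix $I$ with $\abs I=k$.
Let $g_i$ and $a_i$ carry the superscript $1$ for $i\in I$ and $0$ otherwise. Put
\[
a_i^\sharp=(H_{t-3\tau}g_i^{b^2})^{1/b^2},\quad A=\prod_ia_i,\quad A^\sharp=\prod_ia_i^\sharp,\quad D_I=H_\tau\big((A^\sharp)^{1/m}\big).
\]
We define $\cN=\sum_{\abs I\leq2}\norm{D_I^m}_{L^{2/\abs I}}$.

Write $W_{i,\tau}=H_\tau w_i(X_\tau)$, and let $\rho_i=2$ for $i\in I$ and $\rho_i=\infty$ otherwise.
We have $D_I(X_0)=\E[A^\sharp(X_\tau)^{1/m}\mid\cG_0]$ and $mp>1$.
Hence Jensen's inequality, Lemma~\ref{lem:change}, \eqref{eq:joint}, and H\"older's inequality give
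\begin{align*}
\norm{D_I^m}_{L^p(w_0;L^{2/k})}&\leq\norm{A^\sharp(X_\tau)}_{p,2/k,w_0}\lk\norm{W_{0,\tau}^{q_0}A^\sharp(X_\tau)}_{p,2/k}\\
&\lk\prod_{i=1}^m\norm{W_{i,\tau}^{-q_i}a_i^\sharp(X_\tau)}_{p_i,\rho_i}.
\end{align*}
Apply Lemma~\ref{lem:enlarge} to $g_i^{b^2}$, with exponents $p_i/b^2$ and $\rho_i/b^2$ and with $2(c-1)=N-3$.
This replaces $a_i^\sharp$ by $g_i$.
By Lemma~\ref{lem:input} the product is $\lk(j+1)^k$, which proves the bound for $\cN$.

Since $2\tau=(t-\tau)/(2b')$, \eqref{eq:borell} applied to $g_i^b$ gives $H_{2\tau}((a_i^\sharp)^{-b^2})\leq a_i^{-b^2}$.
Hence $H_{2\tau}(1/a_i^\sharp)\leq1/a_i$.
By Jensen's and H\"older's inequalities,
\[
H_\tau(1/D_I)\leq H_{2\tau}\big((A^\sharp)^{-1/m}\big)\leq A^{-1/m}.
\]
On $\Sigma$, the Cauchy--Schwarz inequality now yields
\[
\tfrac14\leq(H_\tau1_{E^c})^2\leq H_\tau(1_{E^c}D_I)\,A^{-1/m}.
\]
Corollary~\ref{cor:lin} with exponents $ms$ and $2m/k$ therefore shows that $\norm{1_\Sigma A}_{L^s(w_0;L^{2/k})}\lk\norm{1_{E^c}\cN}_{L^s(w_0)}$.
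\end{proof}

\subsection{Localization}
We now sum families of the form
\begin{equation}\label{eq:form}
F_t=t\partial_tZ_t+\sqrt t\,\dv V_t+R_t,\qquad 0<\alpha\leq t\leq\beta<\infty.
\end{equation}
All functions here may be vector-valued. They are smooth and bounded together with their derivatives.

\begin{lemma}\label{lem:sum}
Let $u$ be $s_0$-regular, $s>s_0$, and $0<\delta\leq1/2$.
Writing $\norm\cdot_{(\rho)}$ for the norm of $L^s(u;L^\rho)$, we have
\begin{multline*}
\norm[\Big]{\int_\alpha^\beta F_t\frac{\dif t}t}_{L^s(u)}\lk\log(1/\delta)\norm F_{(2)}+\norm{\sqrt{\delta t}\,\nabla F}_{(2)}\\
+\norm Z_{(\infty)}+\norm{\sqrt t\,\nabla Z}_{(2)}+\norm V_{(2)}+\norm R_{(1)}.
\end{multline*}
\end{lemma}
\begin{proof}
Let $\psi\in C_c^\infty$ have norm $1$ in $L^{s'}(u^{1-s'})$.
By Corollary~\ref{cor:lin}, the functions $\sup_t\abs{H_t\psi}$ and $\norm{\sqrt t\nabla H_t\psi}_{L^2}$ have norm $\lk1$ in that space. Write
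\[
\langle F_t,\psi\rangle=\langle F_t,H_t\psi\rangle+\int_0^{1/2}\big\langle\sqrt{\vartheta t}\,\nabla H_{\vartheta t}F_t,\sqrt{\vartheta t}\,\nabla H_{\vartheta t}\psi\big\rangle\frac{\dif\vartheta}\vartheta.
\]
The first term equals
\[
t\partial_t\langle Z_t,H_t\psi\rangle+\big\langle\tfrac12\sqrt t\,\nabla Z_t-V_t,\sqrt t\,\nabla H_t\psi\big\rangle+\langle R_t,H_t\psi\rangle,
\]
and its integral is controlled by the last four norms.
For the second term let $b_0=\min(2,s/s_0)$. By \eqref{eq:grad},
\[
\sqrt{\vartheta t}\,\abs{\nabla H_{\vartheta t}F_t}\lesssim\min\Big((H_{\vartheta t}\abs{F_t}^{b_0})^{1/b_0},\ \sqrt{\vartheta/\delta}\,H_{\vartheta t}\abs{\sqrt{\delta t}\,\nabla F_t}\Big).
\]
Use the first bound for $\vartheta>\delta$ and the second for $\vartheta\leq\delta$, and apply Corollary~\ref{cor:lin} for each $\vartheta$.
\end{proof}

Call $F$ \emph{$j$-admissible} if it has the form \eqref{eq:form} with
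\[
\abs Z\lesssim A^0,\qquad\abs F+\sqrt{\sigma_j}\abs{\nabla F}+\abs Z+\sqrt t\abs{\nabla Z}+\abs V\lesssim A^1,\qquad\abs R\lesssim A^2.
\]

\begin{proposition}\label{prop:local}
Assume \eqref{eq:normal}, and let $F$ be $j$-admissible. Then
\[
\norm[\Big]{\sup_t\prod_{i=1}^mH_t\abs{h_i}}_{L^p(w_0)}\lk1,\qquad
\norm[\Big]{\int_\alpha^\beta F_t\frac{\dif t}t}_{L^p(w_0)}\lk(j+1)^3.
\]
\end{proposition}
\begin{proof}
We use a distributional inequality of the kind introduced in \cite{FS72}.
Fix $s>p$ larger than a regularity exponent of $w_0$.
With the notation of Lemma~\ref{lem:key}, put $e_t=H_\tau1_E$, $E^*=\{\sup_te_t>1/4\}$, and $Q_\lambda=\norm{\min(\cN,\lambda)}_{L^s(w_0)}$.
By Corollary~\ref{cor:lin}, $w_0(E^*)\lk w_0(E)\leq(Q_\lambda/\lambda)^s$.

Suppose that for every $\lambda$ a function $\Psi$ agrees outside $E^*$ with some $\Psi_\lambda$ satisfying $\norm{\Psi_\lambda}_{L^s(w_0)}\lk Q_\lambda$.
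Then $w_0\{\abs\Psi>\lambda\}\lk(Q_\lambda/\lambda)^s$.
Integration against $\lambda^{p-1}\dif\lambda$ gives $\norm\Psi_{L^p(w_0)}\lk\norm\cN_{L^p(w_0)}$.
For the first assertion we take $j=0$, $\Psi=\norm{A^0}_{L^\infty}$, and $\Psi_\lambda=\norm{1_\Sigma A^0}_{L^\infty}$.

For the second, let $\chi=\phi(e)$, where $\phi$ is smooth, equals $1$ on $[0,1/4]$, and vanishes on $[1/2,1]$. We take
\[
\Psi=\frac1{j+1}\int_\alpha^\beta F_t\frac{\dif t}t,\qquad\Psi_\lambda=\frac1{j+1}\int_\alpha^\beta\chi_tF_t\frac{\dif t}t.
\]
Since $\partial_t\chi=(\Delta\chi-\phi''(e)\abs{\nabla e}^2)/(2N)$, we have $\chi F=t\partial_t(\chi Z)+\sqrt t\dv V'+R'$, where
\begin{align*}
V'&=\chi V-\frac{\sqrt t}{2N}\nabla\chi\otimes Z,\\
R'&=\chi R-\sqrt t\,\nabla\chi\cdot V+\frac t{2N}\big(\nabla\chi\cdot\nabla Z+\phi''(e)\abs{\nabla e}^2Z\big).
\end{align*}
By \eqref{eq:grad}, $\sqrt t\abs{\nabla e}\lesssim1$.
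Thus this decomposition satisfies the admissibility bounds with $1_\Sigma A^k$ in place of $A^k$, apart from an additional term $\sqrt t\abs{\nabla e}1_\Sigma A^1$ in the bound for $R'$.
By Corollary~\ref{cor:lin} and Lemma~\ref{lem:key}, both with exponent $2s$, the $L^s(w_0;L^1)$ norm of that term is
\[
\lk w_0(E)^{1/(2s)}\norm{\min(\cN,\lambda)}_{L^{2s}(w_0)}\leq(Q_\lambda/\lambda)^{1/2}(\lambda Q_\lambda)^{1/2}=Q_\lambda.
\]
Lemma~\ref{lem:sum} with $\delta=2^{-j}/N$ and Lemma~\ref{lem:key} now give $\norm{\Psi_\lambda}_{L^s(w_0)}\lk Q_\lambda$.
\end{proof}

\section{Applications}
In proving Theorems~\ref{thm:max} and \ref{thm:sing} we may multiply $w_0$ by a constant so that $[\vec w]^{\vec q}=1$.
By Lemma~\ref{lem:balls} and Lebesgue differentiation we may then assume \eqref{eq:normal}.

Extend $\Omega$ to be homogeneous of degree zero, and let $Y=(Y_1,\dots,Y_m)$ be a standard Gaussian vector in $\R^{mn}$.
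For Schwartz functions, polar coordinates and a computation of symbols give
\begin{align}
T_\Omega(\vec h)(x)&=\frac12\int_0^\infty\E\Big[\Omega(Y)\prod_ih_i(x+\sqrt tY_i)\Big]\frac{\dif t}t,\label{eq:rough}\\
\cR_i(\vec h)&=\frac1{\sqrt{2\pi}}\int_0^\infty U_{i,t}\frac{\dif t}t,\qquad U_{i,t}=\sqrt t\,\nabla H_th_i\prod_{l\neq i}H_th_l,\label{eq:riesz}
\end{align}
where $\cR=(\cR_1,\dots,\cR_m)$.
It suffices to estimate the integrals over $[\alpha,\beta]$, uniformly in $\alpha$ and $\beta$.
Indeed, for Schwartz functions these converge uniformly, since the integrands are $O_{n,\vec h}(\min(t^{1/2},t^{-n/2}))$.
By the unweighted bounds they then converge in measure for all $h_i\in L^{2m}$, and Fatou's lemma applies.

\subsection{Riesz transforms}
\begin{proof}[Proof of Theorem~\ref{thm:sing} for $\cR$]
Let $u_1=\nabla H_th_1$ and $u_i=H_th_i$ for $i\geq2$, so that $U_1=\sqrt t\,u_1\dotsm u_m$.
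The heat equation gives
\[
U_1=t\partial_t(2U_1)-\sqrt t\,\dv(\sqrt t\,\nabla U_1)+t^{3/2}\sum_{i\neq l}\sum_{k=1}^n\partial_ku_i\,\partial_ku_l\prod_{i'\neq i,l}u_{i'}.
\]
By \eqref{eq:pointwise} and the Cauchy--Schwarz inequality in $k$, the family $U_1$ is $j$-admissible for every $j\geq0$.
The same holds for each $U_i$.
Apply Proposition~\ref{prop:local} with $j=0$ to \eqref{eq:riesz}.
\end{proof}

\subsection{Interpolation}
We use the multilinear Stein--Weiss theorem \cite[Theorem 3.1]{COY22}.
Suppose that an $m$-linear operator satisfies
\[
\norm{S(\vec h)\nu_{0,k}}_{s_{0,k}}\leq C_k\prod_{i=1}^m\norm{h_i\nu_{i,k}}_{s_{i,k}},\qquad k=0,1,
\]
with positive functions $\nu_{i,k}$, $0<s_{0,k}<\infty$, and $1\leq s_{i,k}<\infty$ for $i\geq1$.
Then for $0<\theta<1$ it satisfies the same estimate with constant $C_0^{1-\theta}C_1^\theta$, functions $\nu_{i,0}^{1-\theta}\nu_{i,1}^\theta$, and exponents $1/s_i=(1-\theta)/s_{i,0}+\theta/s_{i,1}$.
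By linearization this extends to suprema of $m$-linear operators.

\begin{lemma}\label{lem:gain}
Let $S$ be an $m$-linear operator or a supremum of the moduli of such operators.
Suppose that $\norm{S(\vec h)}_{L^p(w_0)}\lk\Lambda$ whenever \eqref{eq:normal} holds, and that without weights the bound improves to $C\Lambda\eta$, where $\eta\leq1$.
Then \eqref{eq:normal} implies $\norm{S(\vec h)}_{L^p(w_0)}\lk\Lambda\eta^\theta$ with $\theta=K^{-C}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:path} the weighted hypothesis applies to the weights $w_i^{1+\varepsilon}$ with $\varepsilon=K^{-C}$.
Note that $\norm{f_i}_{L^{p_i}(w_i)}=\norm{h_iw_i^{-q_i}}_{p_i}$.
Interpolate with the unweighted bound, giving it the share $\varepsilon/(1+\varepsilon)$.
\end{proof}

\subsection{Strong type maximal inequality}
\begin{proof}[Proof of Theorem~\ref{thm:max}]
By monotone convergence we may take the $h_i\geq0$ bounded and compactly supported.
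Let $B=B(0,\sqrt{nt})$ and $u=\abs y^2/t-n$.
Stirling's formula and Poisson summation give
\[
\frac{1_B(y)}{\abs B}\lesssim\sqrt n\,\gamma_t(y)e^{-\abs u/2},\qquad
\sqrt n\sum_{k\in\Z}e^{-\abs{u-4\pi\sqrt nk}/2}=\frac1\pi\sum_{l\in\Z}\frac{e^{-\mathrm ilu/(2\sqrt n)}}{1+l^2/n}.
\]
Let $P_{t,v}$ be convolution with $\gamma_t(y)e^{-\mathrm iv\abs y^2/(2t)}$. It follows that
\[
\cM(\vec h)\lesssim\min\Big(n^{m/2}S_{\vec0}(\vec h),\sum_{\vec l\in\Z^m}S_{\vec l}(\vec h)\Big),\qquad S_{\vec l}(\vec h)=\sup_t\prod_i\abs{P_{t,l_i/\sqrt n}h_i}.
\]
Since $\abs{P_{t,v}h}\leq H_t\abs h$, Proposition~\ref{prop:local} gives $\norm{S_{\vec l}(\vec h)}_{L^p(w_0)}\lk1$.
This proves the theorem if $n\lk1$, so we may assume $n\geq K^{C_2}$ with $C_2$ large.

The multiplier of $P_{t,v}$ is $z^{n/2}e^{-zt\abs\xi^2/2}$, where $z=1/(1+\mathrm iv)$.
We use the square function argument of \cite{Ste70}.
Let $\psi(\lambda)=e^{-z\lambda}-e^{-\lambda\operatorname{Re}z}$.
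Both $\psi(\lambda)$ and $\lambda\psi'(\lambda)$ have norm $\lesssim(1+v^2)^{1/2}$ in $L^2(\dif\lambda/\lambda)$.
Plancherel's theorem, the inequality $\sup_t\abs{g_t}^2\leq2\norm g_{L^2}\norm{t\partial_tg}_{L^2}$, and Corollary~\ref{cor:lin} give
\[
\norm[\big]{\sup_t\abs{P_{t,v}h}}_2\lesssim(1+v^2)^{1/2-n/4}\norm h_2.
\]
The same maximal operator has norm $\lesssim1$ on every $L^s$, $1<s<\infty$.
By interpolation its norm on $L^{p_i}$ is $\lesssim(1+v^2)^{-cn}$.
H\"older's inequality and Lemma~\ref{lem:gain} yield
\[
\norm{S_{\vec l}(\vec h)}_{L^p(w_0)}\lk\prod_i(1+l_i^2/n)^{-c\theta n}.
\]
Put $\bar p=\min(p,1)$ and $\kappa=c\theta\bar p$.
If $C_2$ is large, then $\kappa n\geq1$, so $(1+l^2/n)^{\kappa n}\geq1+\kappa l^2$. Hence
\[
\norm{\cM(\vec h)}_{L^p(w_0)}^{\bar p}\lk\Big(\sum_{l\in\Z}\frac1{1+\kappa l^2}\Big)^m\lk1.\qedhere
\]
\end{proof}

\subsection{Rough kernels}
We follow the scheme of \cite{DR86,HRT17}: smooth the operator, prove weighted bounds that grow slowly with the smoothing parameter, and interpolate with an unweighted bound that decays.
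Let $\delta_j=1/(2^jN-1)$ and
\[
T_j(\vec h)(x)=\int_\alpha^\beta\E\Big[\Omega(Y)\prod_iH_{\delta_jt}h_i(x+\sqrt tY_i)\Big]\frac{\dif t}t.
\]
As $j\to\infty$, this converges pointwise to the truncation of the integral in \eqref{eq:rough}.

\begin{lemma}\label{lem:growth}
Under \eqref{eq:normal} we have $\norm{T_j(\vec h)}_{L^p(w_0)}\lk(j+1)^3$.
\end{lemma}
\begin{proof}
After replacing $(1+\delta_j)t$ by $t$, the integrand becomes
\[
F_t=\E\Big[\Omega(Y)\prod_i(u_i+d_i)\Big],\quad u_i=H_th_i,\quad d_i=H_{\sigma_j}h_i(\cdot+\sqrt{t'}\,Y_i)-u_i,
\]
where $t'=t-\sigma_j$.
By Proposition~\ref{prop:local} it suffices to show that $F$ is $j$-admissible.
By \eqref{eq:pointwise}, $\E\abs{d_i}\lesssim\min(a_i^0,a_i^1)$ and $\sqrt{\sigma_j}\abs{\nabla F}\lesssim A^1$.
Put $\Omega_i=\E[\Omega\mid Y_i]$ and $\Pi_i=\prod_{l\neq i}u_l$.
Expand the product, and use $\E\Omega=0$ and the independence of the $Y_i$. We get $\abs F\lesssim A^1$ and
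\[
F=\sum_i\Pi_i\,\E[\Omega_id_i]+R,\qquad\abs R\lesssim A^2.
\]
Let $(O_u)$ be the Ornstein--Uhlenbeck semigroup and $\zeta_i=\int_0^\infty\nabla O_u\Omega_i\,\dif u$.
Since $\abs{\nabla O_u\Omega_i}\leq(e^{2u}-1)^{-1/2}$, we have $\abs{\zeta_i}\leq\pi/2$.
Gaussian integration by parts gives $\E[\Omega_i\psi(Y_i)]=\E[\zeta_i\cdot\nabla\psi(Y_i)]$ for bounded Lipschitz $\psi$. Therefore
\[
\Pi_i\,\E[\Omega_id_i]=\sqrt{t'/t}\;\E\zeta_i\cdot U_i+\sqrt{t'}\,\dv\big(\Pi_i\,\E[\zeta_id_i]\big)-\sqrt{t'}\,\nabla\Pi_i\cdot\E[\zeta_id_i].
\]
The first term is $j$-admissible because $U_i$ is.
The vector field in the second is $O(A^1)$, and the third term is $O(A^2)$.
\end{proof}

\begin{lemma}\label{lem:decay}
We have $\norm{(T_{j+1}-T_j)(\vec h)}_2\lesssim2^{-cj}\prod_i\norm{h_i}_{2m}$.
\end{lemma}
\begin{proof}
Let $\delta=\delta_j$ and $\norm{h_i}_{2m}=1$, and write $\norm\cdot_*$ for the norm of $L^{2m}(\R^n;L^2)$.
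We use the unweighted case of Corollary~\ref{cor:lin} freely.
By telescoping and symmetry it suffices to estimate $\int_\alpha^\beta F_t\,\dif t/t$ for
\[
F_t(x)=\E\Big[\Omega(Y)D_t(x+\sqrt tY_1)\prod_{i\geq2}u_i(x+\sqrt tY_i)\Big],
\]
where $u_i=H_{\epsilon_it}h_i$ with $\epsilon_i\in\{\delta_j,\delta_{j+1}\}$, and
\[
D_t=(H_{\delta_{j+1}t}-H_{\delta_jt})h_1=\sqrt t\,\dv D_t',\qquad D_t'=-\frac1{2\sqrt t}\int_{\delta_{j+1}t}^{\delta_jt}\nabla H_\sigma h_1\,\dif\sigma.
\]
Here $\norm{D'}_*\lesssim\sqrt\delta$.
The functions $M_i=(\sup_tH_t\abs{h_i}^2)^{1/2}$ have norm $\lesssim1$ in $L^{2m}$.

The decay comes from the quantity
\[
\Theta_t(x)=\big(\E_{Y'}\abs{\E_{Y_1}[\Omega(Y)D_t(x+\sqrt tY_1)]}^2\big)^{1/2},\qquad Y'=(Y_2,\dots,Y_m).
\]
For fixed $Y'$ and a unit vector $\omega$, the function $\varrho\mapsto\E_{Y_1}[\Omega(Y)e^{\mathrm i\varrho\omega\cdot Y_1}]$ is the Fourier transform of a function dominated by the one-dimensional Gaussian density.
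So it has norm $\lesssim1$ in $L^2(\R,\dif\varrho)$.
The square of the multiplier defining $D_t$ is at most $\min(1,\delta\varrho^2)^2\leq\sqrt\delta\varrho$, where $\varrho=\sqrt t\abs\xi$.
Plancherel's theorem gives $\norm\Theta_{L^2(\R^n;L^2)}\lesssim\delta^{1/4}\norm{h_1}_2$.

On the other hand, $\Theta_t\leq H_t\abs{D_t}$.
Stein's dimension-free inequality $\norm{t\partial_tH_th}_{L^s(\R^n;L^2)}\lesssim\norm h_s$, $1<s<\infty$ \cite{Ste70}, thus gives $\norm\Theta_{L^{4m}(\R^n;L^2)}\lesssim\norm{h_1}_{4m}$.
By interpolation, $\norm\Theta_*\lesssim\delta^c$.

The Cauchy--Schwarz inequality in $Y'$ gives $\abs F\leq\Theta\prod_{i\geq2}M_i$.
In $\nabla F$ we estimate the differentiated factor by the gradient square function and the other factors by $M_i$. Thus
\[
\norm F_{L^2(\R^n;L^2)}\lesssim\delta^c,\qquad\norm{\sqrt{\delta t}\,\nabla F}_{L^2(\R^n;L^2)}\lesssim1.
\]
Next let $\Pi=\prod_{i\geq2}H_tu_i$ and $\Xi=\E[\Omega(Y)D_t'(\cdot+\sqrt tY_1)]$, so that $\norm\Xi_*\lesssim\sqrt\delta$.
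Separating $\prod_{i\geq2}u_i(x+\sqrt tY_i)$ into its mean $\Pi(x)$ and a remainder, we obtain
\[
F=\sqrt t\,\dv(\Pi\Xi)-\sqrt t\,\nabla\Pi\cdot\Xi+R,\qquad\abs R\leq\Theta\sum_{i\geq2}v_i\prod_{l\neq1,i}M_l.
\]
Here $v_i(x)^2$ is the variance of $u_i(x+\sqrt tY_i)$, that is,
\[
v_i^2=\int_0^1H_{(1-\vartheta)t}\big(t\abs{\nabla H_{(\vartheta+\epsilon_i)t}h_i}^2\big)\dif\vartheta.
\]
Corollary~\ref{cor:lin} with $s=m$ and $\rho=1$, followed by its gradient estimate, gives $\norm{v_i}_*^2\lesssim\int_0^1(\vartheta+\epsilon_i)^{-1}\dif\vartheta\lesssim\log(1/\delta)$.
By H\"older's inequality,
\begin{gather*}
\norm{\Pi\Xi}_{L^2(\R^n;L^2)}+\norm{\sqrt t\,\nabla\Pi\cdot\Xi}_{L^2(\R^n;L^1)}\lesssim\sqrt\delta,\\
\norm R_{L^2(\R^n;L^1)}\lesssim\delta^c\log(1/\delta).
\end{gather*}
Now apply Lemma~\ref{lem:sum} with $u=1$, $s=2$, $Z=0$, and $\delta^2$ in place of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing} for $T_\Omega$]
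Write $1/p_i=(1-\vartheta)/p_i^*+\vartheta/(2m)$, with $\vartheta>0$ so small that $b^2<p_i^*<\infty$.
Lemma~\ref{lem:growth} applies to the exponents $p_i^*$ with the same $b$ and $N$.
Interpolating its unweighted case with Lemma~\ref{lem:decay} shows that $T_{j+1}-T_j$ has norm $\lesssim2^{-cj}$ from $L^{p_1}\times\dots\times L^{p_m}$ to $L^p$.
By Lemmas~\ref{lem:growth} and \ref{lem:gain},
\[
\norm{(T_{j+1}-T_j)(\vec h)}_{L^p(w_0)}\lk(j+1)^32^{-c\theta j},\qquad\theta=K^{-C}.
\]
The sum of the $\min(p,1)$-th powers of these bounds is $\lk\theta^{-C}\lk1$.
Together with Lemma~\ref{lem:growth} for $j=0$, this completes the proof.
\end{proof}

\section{Dependent weights}\label{sec:dep}
\begin{proof}[Proof of Lemma~\ref{lem:dep}]
We have $\sum_{l=0}^mq_l=m$.
For $r=m/q_i$, dependence gives $w_i^{1-r'}=\prod_{l\neq i}w_l^{q_l/(m-q_i)}$.
By H\"older's inequality, $(w_i^{1-r'})_B^{(r-1)q_i}\leq\prod_{l\neq i}(w_l)_B^{q_l}$.
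Multiply by $(w_i)_B^{q_i}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
Let $0<\beta\leq1/4$ and $p_1\leq2\leq p_2$. All constants in this proof are absolute. Put
\[
\omega(x)=e^{-\beta n\min(\abs x,2)},\qquad w_0=\omega^p,\qquad w_1=1,\qquad w_2=\omega^{-p_2'}.
\]
These weights are dependent.
If $\phi$ is $L$-Lipschitz and $B$ has radius $R$, concentration of measure \cite{Led01} gives $(e^\phi)_B\leq\exp((\phi)_B+CL^2R^2/n)$.
So balls of radius at most $10$ contribute at most $e^{C\beta^2n}$ to $[\vec w]^{\vec q}$.
On larger balls, $\omega^{-1}\leq e^{2\beta n}$ and $(\omega^p)_B\leq e^{-2p\beta n}+5^{-n}\leq2e^{-2p\beta n}$. Hence
\[
[\vec w]^{\vec q}\leq4e^{C\beta^2n}.
\]

Let $\eta=\beta/20$, $f_1w_1=1_{B(0,\eta)}$, and $f_2w_2=\omega^{-1}1_{B(0,2)}$.
For $0.99\leq\abs x\leq1$, the ball $B(x,1+\eta)$ contains $B(0,\eta)$.
If $y$ is uniform in it, then $\abs y^2-\abs x^2\to(1+\eta)^2$ in probability as $n\to\infty$, uniformly in $x$.
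So for large $n$ at least half of that ball lies in $\{1.3\leq\abs y\leq2\}$, and
\[
\cM(f_1w_1,f_2w_2)(x)\geq\frac12\Big(\frac\eta{1+\eta}\Big)^ne^{1.3\beta n},\qquad w_0(x)\geq e^{-p\beta n}.
\]
The product of the norms of $f_1$ and $f_2$ is $\abs{B(0,1)}^{1/p}\eta^{n/p_1}2^{n/p_2}$.
The weak type norm of $\cM$ is therefore
\[
\gtrsim e^{(0.3\beta-\eta)n}\eta^{n/p_1'}2^{-n/p_2}\geq e^{0.2\beta n},
\]
provided that $p_1'$ and $p_2$ are large in terms of $\beta$.
Choose $\beta$ with $C\kappa\beta<0.1$, then choose $p_1$ and $p_2$, and let $n\to\infty$.
\end{proof}

\begin{thebibliography}{LOPTT09}
\bibitem[Bar17]{Bar17} A. Barron, \emph{Weighted estimates for rough bilinear singular integrals via sparse domination}, New York J. Math. 23 (2017).
\bibitem[BB88]{BB88} R. Ba\~nuelos and A. G. Bennett, \emph{Paraproducts and commutators of martingale transforms}, Proc. Amer. Math. Soc. 103 (1988).
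\bibitem[Bor82]{Bor82} C. Borell, \emph{Positivity improving operators and hypercontractivity}, Math. Z. 180 (1982).
\bibitem[Buc93]{Buc93} S. M. Buckley, \emph{Estimates for operator norms on weighted spaces and reverse Jensen inequalities}, Trans. Amer. Math. Soc. 340 (1993).
\bibitem[CDY26]{CDY26} M. Cao, B. Du, and K. Yabuta, \emph{Multi-scale analysis for multilinear operators}, arXiv:2610.16088.
\bibitem[COY22]{COY22} M. Cao, A. Olivo, and K. Yabuta, \emph{Extrapolation for multilinear compact operators and applications}, Trans. Amer. Math. Soc. 375 (2022).
\bibitem[CS13]{CS13} A. Criado and F. Soria, \emph{Localization and dimension free estimates for maximal functions}, J. Funct. Anal. 265 (2013).
\bibitem[DM79]{DM79} C. Dol\'eans-Dade and P.-A. Meyer, \emph{In\'egalit\'es de normes avec poids}, S\'eminaire de Probabilit\'es XIII, Springer, 1979.
\bibitem[DPW17]{DPW17} K. Domelevo, S. Petermichl, and J. Wittwer, \emph{A linear dimensionless bound for the weighted Riesz vector}, Bull. Sci. Math. 141 (2017).
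\bibitem[DR86]{DR86} J. Duoandikoetxea and J. L. Rubio de Francia, \emph{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. 84 (1986).
\bibitem[DV96]{DV96} J. Duoandikoetxea and L. Vega, \emph{Spherical means and weighted inequalities}, J. London Math. Soc. 53 (1996).
\bibitem[FJ90]{FJ90} M. Frazier and B. Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. 93 (1990).
\bibitem[FS72]{FS72} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. 129 (1972).
\bibitem[GHH18]{GHH18} L. Grafakos, D. He, and P. Honz\'ik, \emph{Rough bilinear singular integrals}, Adv. Math. 326 (2018).
\bibitem[GHHP24]{GHHP24} L. Grafakos, D. He, P. Honz\'ik, and B. J. Park, \emph{Multilinear rough singular integral operators}, J. London Math. Soc. 109 (2024).
\bibitem[GT02]{GT02} L. Grafakos and R. H. Torres, \emph{Multilinear Calder\'on--Zygmund theory}, Adv. Math. 165 (2002).
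\bibitem[HRT17]{HRT17} T. Hyt\"onen, L. Roncal, and O. Tapiola, \emph{Quantitative weighted estimates for rough homogeneous singular integrals}, Israel J. Math. 218 (2017).
\bibitem[Hyt12]{Hyt12} T. Hyt\"onen, \emph{The sharp weighted bound for general Calder\'on--Zygmund operators}, Ann. of Math. 175 (2012).
\bibitem[Led01]{Led01} M. Ledoux, \emph{The concentration of measure phenomenon}, Amer. Math. Soc., 2001.
\bibitem[LMS14]{LMS14} K. Li, K. Moen, and W. Sun, \emph{The sharp weighted bound for multilinear maximal functions and Calder\'on--Zygmund operators}, J. Fourier Anal. Appl. 20 (2014).
\bibitem[LOPTT09]{LOPTT09} A. K. Lerner, S. Ombrosi, C. P\'erez, R. H. Torres, and R. Trujillo-Gonz\'alez, \emph{New maximal functions and multiple weights for the multilinear Calder\'on--Zygmund theory}, Adv. Math. 220 (2009).
\bibitem[Ope26]{Ope26} OpenAI, \emph{Annular variation of the triangular Hilbert transform at the symmetric point}, preprint, 2026, github.com/openai/math.
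\bibitem[OSS26]{OSS26} Y. Ouyang, D. Spector, and C. B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$}, arXiv:2608.18068.
\bibitem[Pis86]{Pis86} G. Pisier, \emph{Probabilistic methods in the geometry of Banach spaces}, Lecture Notes in Math. 1206, Springer, 1986.
\bibitem[PV02]{PV02} S. Petermichl and A. Volberg, \emph{Heating of the Ahlfors--Beurling operator: weakly quasiregular maps on the plane are quasiregular}, Duke Math. J. 112 (2002).
\bibitem[Rot62]{Rot62} G.-C. Rota, \emph{An ``Alternierende Verfahren'' for general positive operators}, Bull. Amer. Math. Soc. 68 (1962).
\bibitem[SS26]{SS26} D. Spector and C. B. Stockdale, \emph{The weak-type $(1,1)$ bound for the Hardy--Littlewood maximal function is $O(\sqrt n\log n)$}, arXiv:2609.05377.
\bibitem[SS83]{SS83} E. M. Stein and J.-O. Str\"omberg, \emph{Behavior of maximal functions in $\R^n$ for large $n$}, Ark. Mat. 21 (1983).
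\bibitem[Ste70]{Ste70} E. M. Stein, \emph{Topics in harmonic analysis related to the Littlewood--Paley theory}, Princeton Univ. Press, 1970.
\bibitem[Ste83]{Ste83} E. M. Stein, \emph{Some results in harmonic analysis in $\R^n$, for $n\to\infty$}, Bull. Amer. Math. Soc. 9 (1983).
\bibitem[SZ19]{SZ19} L. Slavin and P. Zatitskii, \emph{Dimension-free estimates for semigroup BMO and $A_p$}, arXiv:1908.02602.
\bibitem[Zor19]{Zor19} P. Zorin-Kranich, \emph{$A_p$--$A_\infty$ estimates for multilinear maximal and sparse operators}, J. Anal. Math. 138 (2019), arXiv:1609.06923.
\end{thebibliography}
\end{document}
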